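\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ld}{\lambda}
\newcommand{\im}{\operatorname{im}}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\sr}{\mathsf r}
\newcommand{\st}{\mathsf s}

\title{Springer fibers with smooth irreducible components for all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all nilpotent elements of the orthogonal and symplectic Lie algebras whose Springer fiber has only smooth irreducible components. The list consists of the hooks, the Jordan types $(a,b)$, $(a,b,1)$ and $(a,b,1,1)$, four further families, and two isolated types. For $(a,b,1)$ and $(a,b,1,1)$ we describe every component by relations between the subspaces of a flag. This extends the two-row theorem of Im--Lai--Wilbert, and carries the type A classification of Fresse--Melnikov over to types B, C, and D.
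\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be a nilpotent element of a complex classical Lie algebra. Its Springer fiber $\cB_x$ is the variety of complete $x$-stable flags, which are required to be isotropic in types B, C, and D. The irreducible components of $\cB_x$ were parametrized by Spaltenstein and van Leeuwen,~\cite{Spa82,vL89}. They are defined as closures, and this makes it hard to say which flags a component contains, or whether it is smooth.

Both questions have been answered when $x$ has two Jordan blocks. In type A this is the work of Fung and Stroppel--Webster,~\cite{Fun03,SW12}. In types C and D the components are iterated $\PP^1$-bundles,~\cite{ES16,Wil18}, and Im--Lai--Wilbert gave relations for them in terms of marked cup diagrams,~\cite{ILW}. Type B has no element with two Jordan blocks.

In this article, we find the exact range of Jordan types for which all components are smooth (see Theorem~\ref{thm:main}). We also extend the description by relations from $(a,b)$ to $(a,b,1)$ in type B and to $(a,b,1,1)$ in types C and D (see Theorem~\ref{thm:explicit}). These components need not be iterated bundles of projective spaces.

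The corresponding classification in type A is due to Fresse--Melnikov,~\cite{FM10}. To our knowledge, only partial results were available in the other classical types. Every Springer fiber has at least one smooth component,~\cite{FM18}, and the same paper studies an example in $\mathfrak{sp}_6$. Kim described the fibers over the minimal and minimal special orbits and observed a singular component for $\mathfrak{so}_7$,~\cite{Kim17}. Perrin--Smirnov proved that the components are normal when $x^2=0$ in types A and D,~\cite{PS12}. The special cases of our classification covered by these papers are not new. From~\cite{FM10} we take the strategy of propagating singularities from a few small Jordan types, and Lemmas~\ref{lem:move} and~\ref{lem:orbit} are adapted from \cite[\S2]{FM10}.

Section 2 fixes conventions, states the two theorems, and gives an example. Section 3 contains the proofs. For smoothness, the main step is to intersect a flag with the sum of the two large Jordan blocks, and to recover the flag from this intersection and a chain of lines. For singularity, we find two divisors in a component which meet in codimension at least three.

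\section{The main result}

\subsection{Nilpotent orbits and Springer fibers}
Let $V$ be a complex vector space of dimension $N$ with a nondegenerate bilinear form satisfying $\beta(v,w)=\epsilon\beta(w,v)$, where $\epsilon=\pm1$. Put $n=\lfloor N/2\rfloor$. We are in type C if $\epsilon=-1$. If $\epsilon=1$, we are in type B for odd $N$ and in type D for even $N$.

Call an integer $j$ \emph{good} if $(-1)^{j-1}=\epsilon$. Nilpotent skew-adjoint endomorphisms $x$ of $V$ are classified up to isometry by their Jordan types $\ld$. The partitions which occur, called \emph{admissible}, are those in which every part that is not good has even multiplicity,~\cite[\S5.1]{CM93}. All partitions below are admissible.

We use Jordan bases in which $x$ lowers indices by one. A nondegenerate block of good size $j$ has a basis $e_1,\dots,e_j$ (or $f_i$, or $g_i$) with $\beta(e_i,e_{j+1-i})=(-1)^{i-1}$. Two blocks of equal size $j$ can be given bases $y_i$, $z_i$ with $\beta(y_i,z_{j+1-i})=(-1)^{i-1}$. All pairings not determined by these vanish.

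The Springer fiber $\cB_x$ is the variety of chains $0=F_0\subset F_1\subset\dots\subset F_n$ of $x$-stable isotropic subspaces with $\dim F_i=i$. In type D it has two connected components. They are exchanged by the involution $\iota$ which replaces $F_n$ by the other Lagrangian containing $F_{n-1}$. By \cite{Spa82} and the centralizer dimensions in \cite[\S6.1]{CM93}, $\cB_x$ has pure dimension
\begin{equation}\label{eq:dim}
d(\ld)=\tfrac12\Big(\sum_i(i-1)\ld_i-\epsilon\lfloor o/2\rfloor\Big),
\end{equation}
where $o$ is the number of odd parts of $\ld$.

If $A$ is isotropic and $x$-stable, $x_A$ denotes the induced endomorphism of $A^\perp/A$. The \emph{type of $A$} is the Jordan type of $x_A$. We call $\ld$ \emph{smooth} if every irreducible component of $\cB_x$, with its reduced structure, is smooth.

\subsection{The classification}
The answer in type A is as follows.

\begin{thm}[\cite{FM10}]\label{thm:A}
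All components of a type A Springer fiber are smooth if and only if the Jordan type is a hook, $(a,b)$, $(a,b,1)$, or $(2,2,2)$.
\end{thm}

Our main result settles the remaining classical types.

\begin{thm}\label{thm:main}
An admissible partition is smooth if and only if it appears in the following table, where $l\geq0$.
\[
\begin{array}{c|l}
\text{type B}&(a,1^l),\quad(a,b,1),\quad(a,2,2),\quad(a,3,3)\\[2pt]
\text{type C}&(a,1^l),\quad(a,b),\quad(a,b,1,1),\quad(a,2,1^l),\quad(a,2,2),\quad(3,3,2)\\[2pt]
\text{type D}&(a,1^l),\quad(a,b),\quad(a,b,1,1),\quad(2,2,2,2)
\end{array}
\]
\end{thm}

We will see that every other partition can be reduced, by removing dominoes, to one of twelve partitions:
\begin{equation}\label{eq:twelve}
\begin{array}{c|l}
\text{type B}&(2,2,1^3),\quad(3,2,2,1,1),\quad(4,4,3),\quad(5,4,4)\\[2pt]
\text{type C}&(2,2,2,2),\quad(2,2,2,1,1),\quad(3,3,1^4),\quad(4,3,3),\quad(4,4,2)\\[2pt]
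\text{type D}&(2,2,1^4),\quad(3,2,2,1),\quad(3,3,2,2)
\end{array}
\end{equation}

\subsection{Irreducible components of two-row Springer fibers}
We recall the two-row case in a form which treats both signs $\epsilon$ together. Let $U$ be a space as above on which $x$ has type $(a,b)$, with $a\geq b\geq1$, and put $m=(a+b)/2$. For $L\subseteq U$, both $x^{-h}L$ and the type of $L$ are taken in $U$.

Suppose that $L$ has type $(p,q)$. The possible next members $L^+$ of a flag are of four kinds.
\[
\begin{array}{c|l|l|l}
\text{letter}&\text{condition}&\text{type of }L^+&\text{lines $L^+/L$ in }\ker x_L\\\hline
\su&p\text{ good},\ q\geq2&(p,q-2)&\text{all but one ($p>q$) or two ($p=q$)}\\
\sd&p>q&(p-2,q)&\text{one}\\
\sr&p=q\text{ not good}&(p-1,p-1)&\text{all}\\
\st&p=q\text{ good}&(p-1,p-1)&\text{two}
\end{array}
\]
A flag $L_1\subset\dots\subset L_m$ in the Springer fiber of $U$ thus has a \emph{word} $w_1\cdots w_m$, where $w_i$ records the step from $L_{i-1}$ to $L_i$. We call $\su$ and $\sr$ \emph{free}. Match the letters $\su$ and $\sd$ as opening and closing brackets; these pairs play the role of cups. Since $p-q$ ends at zero, every $\su$ is matched. Only $\su$ and $\sd$ occur inside a pair, and an unmatched $\sd$ precedes every $\sr$ and $\st$.

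\begin{defn}\label{def:tower}
A \emph{tower} for the word $w$ is a variety $Y=Y_m$ obtained from a point $Y_0$ by adding $L_1,\dots,L_m$ in turn, according to the following rules. We write $Y_i$ for the stage reached after adding $L_i$.
\begin{enumerate}[(i)]
\item If $w_i$ is free, $L_i/L_{i-1}$ is any line in $x^{-1}L_{i-1}/L_{i-1}$.
\item If $w_i=\sd$ is matched with $w_l$, then $L_i=x^{-(i-l+1)/2}L_{l-1}$.
\item If $w_i=\sd$ is unmatched and $h$ letters $\su$ precede it, then $L_i=\<e_1,\dots,e_{i-h},f_1,\dots,f_h\>$. Here $e_\bullet$ and $f_\bullet$ are bases of the blocks of sizes $a$ and $b$.
\item If $w_i=\st$, then $L_i$ is one of the two subspaces in the table, chosen continuously on $Y_{i-1}$.
\end{enumerate}
An index $i$ is a \emph{peak} of $Y$ if $w_iw_{i+1}$ is $\su\sd$, or if it is $\sr\st$ and the choice in (iv) is $L_{i+1}=x^{-1}L_{i-1}$. In both cases $L_{i+1}=x^{-1}L_{i-1}$ on $Y$.
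\end{defn}

The next statement is a form of the two-row results of \cite{ES16,ILW}. We include a proof because its ingredients are needed later.

\begin{prop}\label{prop:tower}
Every tower is a well-defined iterated $\PP^1$-bundle inside the Springer fiber of $U$. Its dimension is $\lfloor b/2\rfloor$ if $\epsilon=1$ and $\lceil b/2\rceil$ if $\epsilon=-1$, and its general point has word $w$. Every flag lies in a tower for its own word.
\end{prop}

\subsection{Irreducible components for $(a,b,1)$ and $(a,b,1,1)$}
Let $V=U\oplus W$ be an orthogonal sum, with $U$ as above, $xW=0$, and $c=\dim W\in\{1,2\}$. Thus $n=m+c-1$.

\begin{defn}\label{def:K}
Let $Y$ be a tower and $0\leq k\leq m-1$. We define $K(Y,k)\subseteq\cB_x$ in two situations.
\begin{enumerate}[(A)]
\item Suppose that $c=2$ and $Y$ has a peak greater than $k$. Let $j$ be the first such peak. Then $K(Y,k)$ consists of the flags for which there are $L_\bullet\in Y$ and an isotropic line $\Gamma\subset W$ with
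\[
F_i=L_i\ \ (i\leq k),\qquad
L_i\subset F_{i+1}\subset x^{-1}L_{i-1}\oplus\Gamma\ \ (k<i<j),\qquad
F_{i+1}=L_i\oplus\Gamma\ \ (j<i\leq m).
\]
\item Suppose that $Y$ has no peak greater than $k$. If $\epsilon=-1$, suppose also that $w_m=\sr$. If $\epsilon=1$, suppose that $w_i=\sd$ for $k<i<m$. Then $K(Y,k)$ consists of the flags for which there is $L_\bullet\in Y$ with
\[
F_i=L_i\ \ (i\leq k),\qquad
L_i\subset F_{i+1}\subset x^{-1}L_{i-1}\oplus W\ \ (k<i<m).
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:explicit}
Each $K(Y,k)$ is a smooth projective variety of pure dimension $d(\ld)$. The irreducible components of $\cB_x$ are exactly the connected components of these varieties, together with their images under $\iota$ in type D.
\end{thm}

Different towers may give the same variety; for instance, $L_m$ plays no role in (B).

\begin{ex}
Let $\epsilon=1$ and $(a,b)=(3,3)$. The words are $\su\sd\st$ and $\st\sr\st$. Put $P=U\cap\ker x$. For the first word and $k=1$ we obtain
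\[
K(Y,1)=\{F_\bullet\in\cB_x\mid F_1\subset P\subset F_3,\ xF_3\subseteq F_1\}.
\]
For $\ld=(3,3,1)$ this is a $\PP^1$-bundle over a conic, and the conic doubly covers the line of choices of $F_1$. The three other components have $k=2$. For $\ld=(3,3,1,1)$, the same relations give two copies of a $\PP^1$-bundle over a quadric surface blown up in two points. Its Poincar\'e polynomial is $(1+q)(1+4q+q^2)$, so it is not an iterated bundle of projective spaces.
\end{ex}

\section{Proof of the main theorem}

After some preparation we treat three cases: the partitions of Theorem~\ref{thm:explicit}, the other smooth partitions, and the partitions in \eqref{eq:twelve}. Throughout, $Z$ is the identity component of the group of isometries commuting with $x$. It preserves every irreducible component of $\cB_x$.

\subsection{Removing a domino}
Put $M_j=(\ker x\cap\im x^{j-1})/(\ker x\cap\im x^j)$. The rule $(x^{j-1}v,x^{j-1}w)\mapsto\beta(v,x^{j-1}w)$ defines a nondegenerate form on $M_j$, which is symmetric if $j$ is good and alternating otherwise. Identify $\ker x$ with $\bigoplus M_j$ using a Jordan basis. The centralizer of $x$ acts on it through the group generated by the isometries of the $M_j$ and the maps $1+\varphi$, where $\varphi\colon M_j\to M_{j'}$ is arbitrary and $j<j'$. See \cite[II.6]{Spa82} and \cite[\S2.3]{vL89} for this setting.

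Let $\ell\subseteq\ker x$ be an isotropic line. Let $j$ be maximal with $\ell\subseteq\im x^{j-1}$, and let $i$ be the number of parts $\geq j$. There are two possibilities, and for fixed $j$ each of them is a single orbit of the centralizer.
\begin{itemize}
\item[(V)] The image of $\ell$ in $M_j$ is isotropic. The type of $\ell$ is obtained by replacing two parts $j$ by $j-1$. The orbit has dimension $i-2$ if $j$ is good, and $i-1$ otherwise.
\item[(H)] The image is not isotropic, so $j\geq2$ is good. The type of $\ell$ is obtained by replacing one part $j$ by $j-2$. The orbit has dimension $i-1$.
\end{itemize}
A \emph{move} on $\ld$ is an operation (V), or an operation (H) for which $\ld$ has no part $j-1$. Each move removes a domino from the Young diagram.

\begin{lemma}\label{lem:move}
For a general flag in a component of $\cB_x$, the type of each $F_i$ is obtained from that of $F_{i-1}$ by a move. If $\ld$ is smooth and $\ld'$ is obtained from it by a move, then $\ld'$ is smooth.
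\end{lemma}

\begin{proof}
Let $\ell$ have type $\ld'$. The flags with $F_1\in Z\ell$ form the bundle $Z\times_{Z_\ell}\cB_{x_\ell}$, of pure dimension $\dim Z\ell+d(\ld')$. By \eqref{eq:dim}, $d(\ld)-d(\ld')$ equals $\dim Z\ell$ in case (V). In case (H) it exceeds $\dim Z\ell$ by half the multiplicity of $j-1$. So the bundle has dimension $d(\ld)$ exactly for moves. The first claim follows by induction.

For a move and a component $K'$ of $\cB_{x_\ell}$, the variety $Z\times_{Z_\ell}Z_\ell K'$ is open in a component of $\cB_x$. If it is smooth, so is $Z_\ell K'$, and hence so is its irreducible component $K'$.
\end{proof}

\subsection{Iterated fiber bundles over $\PP^1$}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
The table preceding Definition~\ref{def:tower} is the two-row case of (V) and (H). Let $L$ have type $(p,q)$ and let $2h\leq q$. Then $x^{-h}L/L$ is spanned by the first $h$ vectors of both blocks of $x_L$. Consequently:
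\begin{equation}\label{eq:shift}
\parbox{0.85\textwidth}{$x^{-h}L$ has type $(p-2h,q-2h)$, and $x^{-h}$ takes the $\sd$-step at $L$ to the $\sd$-step at $x^{-h}L$. The same holds for $\st$-steps if $q>2h$.}
\end{equation}
Moreover, a $\su$-step from $L$ followed by a $\sd$-step leads to $x^{-1}L$. Induction now shows that a flag with word $w$ satisfies rules (ii) and (iii).

Suppose that $Y_{i-1}$ is an iterated $\PP^1$-bundle whose general point has word $w_1\cdots w_{i-1}$. By semicontinuity of ranks, the smaller part of the type of any $L_l$ can only increase at special points.

Before a free step this part is at least $1$, and at least $2$ if $\epsilon=1$. Hence $x^{-1}L_{i-1}/L_{i-1}$ is a bundle of rank two all of whose lines are isotropic, and (i) defines a $\PP^1$-bundle. In (ii) the preimage has constant dimension for the same reason. In (ii) and (iii), $L_i$ is isotropic and contains $L_{i-1}$ generically, hence everywhere. Before an $\st$-step the type is constantly $(p,p)$. The two choices form an \'etale double cover of $Y_{i-1}$, which splits because $Y_{i-1}$ is simply connected.

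Finally, $\lfloor q/2\rfloor$ for $\epsilon=1$, and $\lceil q/2\rceil$ for $\epsilon=-1$, drops by one at each free step and is unchanged at the other steps. This gives the dimension.
\end{proof}

Whenever the general type of $L_{i-1}$ has two nonzero parts, $B_i=x^{-1}L_{i-1}/L_i$ is a line bundle on $Y$. If this also holds for $L_i$, inclusion induces a map $\delta_i\colon B_i\to B_{i+1}$. It vanishes exactly where $L_{i+1}=x^{-1}L_{i-1}$. We say that a section of a line bundle has \emph{simple zeros} if its differential is nonzero at each of its zeros.

\begin{lemma}\label{lem:delta}
If $i$ is not a peak, then $\delta_i$ has simple zeros. If in addition $w_iw_{i+1}=\sr\st$, it has no zeros.
\end{lemma}

\begin{proof}
If $w_{i+1}$ is free, $\delta_i$ cuts out a section of the $\PP^1$-bundle $Y_{i+1}\to Y_i$. Otherwise $w_iw_{i+1}$ is $\sr\st$, $\sd\sd$, or $\sd\st$. For $\sr\st$, the spaces $L_{i+1}$ and $x^{-1}L_{i-1}$ are the two different choices in (iv).

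If $w_i=\sd$ is unmatched, then $L_{i-1}$, $L_i$, $L_{i+1}$ are constant. The difference $p-q$ is smaller for $L_{i+1}$ than for $x^{-1}L_{i-1}$, so $\delta_i$ has no zeros.

Let $w_i=\sd$ be matched with $w_l$, and put $h=(i-l+1)/2$. Then $L_i=x^{-h}L_{l-1}$ and $L_{i-1}=x^{-(h-1)}L_l$. The map $x^h$ identifies $x^{-1}L_i/L_i$ with $x^{-1}L_{l-1}/L_{l-1}$. It takes $B_i$ to $L_l/L_{l-1}$, and $L_{i+1}/L_i$ to some line $M$. By \eqref{eq:shift}, $M$ is generically the $\sd$-step or an $\st$-step at $L_{l-1}$. The fibers of $Y\to Y_{l-1}$ are connected, so $M$ is pulled back from $Y_{l-1}$. Thus $\delta_i$ is the pullback of an equation for the section $L_l/L_{l-1}=M$ of $Y_l\to Y_{l-1}$.
\end{proof}

\subsection{Chains of lines}

\begin{lemma}\label{lem:chain}
Let $X$ be a smooth variety of pure dimension, and let $E$ be a vector bundle of rank $e\geq1$ on $X$. Let $B_1,\dots,B_r$ be line bundles, with maps $\delta_i\colon B_i\to B_{i+1}$ having simple zeros. Then
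\[
\cQ=\{(p,Q_1,\dots,Q_r)\mid p\in X,\ Q_i\in\PP(B_i\oplus E)_p,\ (\delta_i\oplus1)Q_i\subseteq Q_{i+1}\}
\]
is smooth of pure dimension $\dim X+e$. Near a point with $Q_r=B_r$, the projection $\cQ\to\PP(B_r\oplus E)$ is an isomorphism.
\end{lemma}

\begin{proof}
Trivialize the bundles and write $Q_i=[t_i:\gamma_i]$. If $\gamma_i\neq0$, then $Q_{i+1}=[\delta_it_i:\gamma_i]$. So at a given point there is an $s$ with $\gamma_i=0$ exactly for $i\leq s$.

Nearby, take $t_i=1$ for $i\leq s$. The conditions with $i<s$ read $\gamma_i=\delta_i\gamma_{i+1}$, and those with $i>s$ determine $Q_{i+1}$ from $Q_i$. This proves the lemma if $s=0$ or $s=r$.

Otherwise, normalize a nonzero coordinate of $\gamma_{s+1}$ to be $1$. The remaining condition says that $\gamma_s=\tau\gamma_{s+1}$ and $\delta_s=\tau t_{s+1}$ for a scalar $\tau$. So $\cQ$ is locally the hypersurface $\delta_s=\tau t_{s+1}$ in the coordinates $(p,\tau,Q_{s+1})$. At the given point $\tau=\delta_s=0$ and $d\delta_s\neq0$, so this hypersurface is smooth.
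\end{proof}

\subsection{Case I}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By \eqref{eq:dim}, $d(\ld)=\dim Y+c$ if $\epsilon=1$, and $d(\ld)=\dim Y+3$ if $\epsilon=-1$. We construct a smooth projective variety mapping onto $K(Y,k)$, invert the map, and then show that no component is missing.

\smallskip\noindent\emph{Step 1: a model for (A).}
No later rule of the tower involves $L_j$. Forgetting it exhibits $Y$ as a $\PP^1$-bundle over an iterated $\PP^1$-bundle $Y'$. The line $\Gamma$ ranges over two points if $\epsilon=1$, and over $\PP^1$ if $\epsilon=-1$.

Suppose that $j>k+1$. The lines $Q_i=F_{i+1}/L_i\subset B_i\oplus\Gamma$, for $k<i<j$, form a chain as in Lemma~\ref{lem:chain}, since the conditions there express $F_{i+1}\subset F_{i+2}$. That lemma applies by Lemma~\ref{lem:delta}. It remains to choose $F_{k+1}$ and $F_{j+1}$. Each can be chosen freely between its neighbors, because $xF_{k+2}\subseteq L_k=F_k$ and $xF_{j+2}\subseteq L_{j-1}\subset F_j$. If $j=k+1$, we choose instead any complete flag in the three-dimensional space $F_{k+3}/F_k$, on which $x$ vanishes.

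All the resulting flags are $x$-stable and lie in the Lagrangian $L_m\oplus\Gamma$. The model is smooth. Its dimension is $\dim Y-1+3$, plus one if $\epsilon=-1$, and this equals $d(\ld)$.

\smallskip\noindent\emph{Step 2: a model for (B).}
Here $L_{m-1}$ has type $(1,1)$ in $U$, so $x$ vanishes on $L_{m-1}^\perp/L_{m-1}$ also in $V$. If $k=m-1$, we obtain a bundle over $Y_{m-1}$ whose fiber is the variety of isotropic flags in this subquotient.

If $k<m-1$, apply Lemma~\ref{lem:chain} over $Y_{m-1}$ to the lines $Q_i=F_{i+1}/L_i\subset B_i\oplus W$, for $k<i<m$. For $\epsilon=-1$ the space $F_m$ is automatically isotropic. The spaces $F_{k+1}$ and $F_{m+1}$ contribute two $\PP^1$-bundles, and the total dimension is $(\dim Y-1)+2+2$.

For $\epsilon=1$ we must require $Q_{m-1}=[t:\gamma]$ to be isotropic. This is an equation
\[
\phi=\kappa t^2+\beta(\gamma,\gamma)=0
\]
on $\cQ$, where $\kappa$ is the restriction of the form to $B_{m-1}$. Up to a unit, $\kappa$ is the product of the maps $\delta_{m-1}$ for the two choices of $L_m$. These have no common zero, so $\kappa$ has simple zeros by Lemma~\ref{lem:delta}.

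At a zero of $\phi$ with $\gamma\neq0$, the differential $d\phi$ is nonzero along the action of $\mathrm{GL}(W)$ on $\cQ$. At a zero with $\gamma=0$ we have $\kappa=0$, and $d\phi\neq0$ by the last assertion of Lemma~\ref{lem:chain}. So the zero locus is smooth of dimension $\dim Y+c-1$. Choosing $F_{k+1}$ gives a $\PP^1$-bundle over it, and in type D choosing $F_{m+1}$ gives an \'etale double cover. The dimension is again $d(\ld)$.

\smallskip\noindent\emph{Step 3: the models embed.}
It suffices to recover the auxiliary data from $F_\bullet$ by formulas which are locally regular on $K(Y,k)$. We have $L_i=F_i$ for $i\leq k$. In (A), $\Gamma$ is the projection of $F_{j+2}$ to $W$, and $L_i=F_{i+1}\cap U$ for $i>j$.

We recover the remaining $L_i$ in increasing order, for $k<i<j$ in (A) and $k<i<m$ in (B). If $w_i$ is not free, $L_i$ is a regular function of its predecessors. Let $w_i$ be free. Since $i$ is not a peak, there are two possibilities.

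The first is $w_{i+1}=\su$. The matching $\sd$ comes after a peak, so we are in (A) and this $\sd$ has a position $i'>j$. Then $L_i=x^{(i'-i)/2}L_{i'}$.

The second is $w_iw_{i+1}=\sr\st$. Then $Q_{i+1}$ belongs to the chain, because $w_j$ is free in (A) and $w_m=\sr$ in the symplectic case of (B). Also $\delta_i$ is invertible. Where $F_{i+1}\not\subseteq U$ we have $L_i=F_{i+1}\cap U$. Where $\dim xF_{i+2}=i$ we have $L_i=xF_{i+2}$. These two open sets cover $K(Y,k)$: if $F_{i+1}\subseteq U$, then $Q_i=B_i$, so $Q_{i+1}=B_{i+1}$ and $F_{i+2}=x^{-1}L_i$.

This proves the first assertion of the theorem.

\smallskip\noindent\emph{Step 4: completeness.}
Let $F_\bullet\in\cB_x$. We claim that the projection of $F_m$ to $W$ has dimension at most one. Otherwise, take the first $i\leq m$ for which $F_i$ has a two-dimensional projection, and put $L=F_i\cap U=F_{i-1}\cap U$. Then $xF_i\subseteq L$. So $F_i/L$ is the graph of a map from $W$ to the kernel of $x_L$, formed in $U$. By isotropy, the form on this kernel has rank two. Thus $L$ has type $(1,1)$ and $i-2=m-1$, a contradiction.

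Let $k\leq m-1$ be maximal with $F_k\subseteq U$. Put $L_i=F_i$ for $i\leq k$, and $L_i=F_{i+1}\cap U$ for $k<i<m$. If $k<m-1$, let $\Gamma$ be the projection of $F_m$ to $W$. For $k<i<m$ we have $xF_{i+1}\subseteq F_i\cap U=L_{i-1}$, so
\[
L_i\subset F_{i+1}\subset x^{-1}L_{i-1}\oplus\Gamma.
\]
Take the partial tower $Y_{m-1}$ which contains $L_1,\dots,L_{m-1}$ and belongs to its word.

Suppose that there is a peak $j$ with $k<j<m-1$, and take the first one. Then $F_{j+2}=F_{j+1}+L_{j+1}=L_{j+1}\oplus\Gamma$. So $\Gamma$ is isotropic, $c=2$, and all later members of the flag split in the same way. With $L_m=F_{m+1}\cap U$ we are in (A). Assume from now on that there is no such peak.

Suppose that $k<m-1$ and $w_{m-1}$ is free. Put $L_m=x^{-1}L_{m-2}$, which makes $m-1$ a peak. As $L_m$ and $F_m\subset L_m\oplus\Gamma$ are isotropic, so is $\Gamma$. If $\epsilon=1$, then $F_{m+1}=L_m\oplus\Gamma$ up to $\iota$. If $\epsilon=-1$, then $L_{m-1}$ has type $(2,1,1)$ in $V$, which forces $L_m\subset F_{m+1}$. In both cases we are in (A), up to $\iota$.

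What remains is $k=m-1$, or $w_{m-1}=\st$, or $w_{m-1}=\sd$. In the last case the absence of peaks gives $w_i=\sd$ for all $k<i<m$. So we are in (B), unless $\epsilon=-1$ and $L_{m-1}$ has type $(2,0)$ in $U$. In this exceptional case $F_k$ has type $(p,1,1)$ in $V$ for some $p\geq2$. Such flags form a set of dimension at most $\dim Y+d(p,1,1)=\dim Y+2<d(\ld)$. Since $\cB_x$ has pure dimension, the theorem follows.
\end{proof}

\subsection{Case II}
We need three criteria for the smoothness of a component $K$ of $\cB_x$.

\begin{lemma}\label{lem:orbit}
Suppose that $F_i$ ranges over a projective orbit $ZA$ as $F_\bullet$ ranges over $K$. If the type of $A$ is smooth and $x|_A$ has one of the types in Theorem~\ref{thm:A}, then $K$ is smooth.
\end{lemma}

\begin{proof}
The stabilizer $Z_A$ is parabolic, hence connected. So $K=Z\times_{Z_A}K'$, where $K'$ is an irreducible component of the set of flags through $A$. This set is the product of $\cB_{x_A}$ and the type A Springer fiber of $x|_A$.
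\end{proof}

\begin{lemma}\label{lem:long}
Suppose that $\ld_1\geq\max(3,\ld_2+2)$, and put $\ell=\im x^{\ld_1-1}=\<e_1\>$. If the type $(\ld_1-2,\ld_2,\dots)$ of $\ell$ is smooth and $\ell\subseteq F_i\subseteq\ker x$ on $K$, then $K$ is smooth.
\end{lemma}

\begin{proof}
Let $\bar Z$ be the connected centralizer of $x_\ell$. The hyperplane $\eta=(\ker x)/\ell$ of $\ker x_\ell$ has an open $\bar Z$-orbit, since its equation is nonzero and non-isotropic on the top space $M_{\ld_1-2}$.

The varieties
\[
\{F_\bullet\in\cB_x\mid\ell\subseteq F_i\subseteq\ker x\}
\quad\text{and}\quad
\{\bar F_\bullet\in\cB_{x_\ell}\mid\bar F_{i-1}\subseteq\eta\}
\]
are flag bundles over the same base, namely the variety of the partial flags $F_i\subset\dots\subset F_n$. So $K$ corresponds to a component $K^\flat$ of the second variety, of dimension $d(\ld)-(i-1)$. It suffices to show that $K^\flat$ is smooth.

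Let $\bar K$ be the closure of $\bar ZK^\flat$. On it $\bar F_{i-1}\subseteq\ker x_\ell$, so linear forms on $\ker x_\ell$ generate the dual of the bundle $\bar F_{i-1}$. By Bertini's theorem, a general such form vanishes in pure codimension $i-1$, and its zero locus is smooth if $\bar K$ is. By homogeneity this applies to the equation of $\eta$. Therefore $\dim\bar K\geq d(\ld)=\dim\cB_{x_\ell}$, and $\bar K$ is a component of $\cB_{x_\ell}$. So $\bar K$ is smooth, and $K^\flat$ is a component of a smooth zero locus.
\end{proof}

For the third criterion, let $\ld=(a,j,j)$, where $j\in\{2,3\}$ is good and $a>j$. The plane $R=\<e_1,y_1\>$ is $Z$-stable and has type $(a-2,j-1,j-1)$, and $\ker x_R=\<e_2,y_2,z_1\>$.

\begin{lemma}\label{lem:pencil}
Let the connected centralizer of $x_R$ act on a smooth variety $X$, and let $p\mapsto G(p)/R$ be an equivariant morphism $X\to\PP(\ker x_R)$. Then
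\[
X^\sharp=\{(F_1,p)\in\PP(R)\times X\mid xG(p)\subseteq F_1\}
\]
is smooth. If the type of $R$ is smooth, and $F_1\subset R\subset F_3$ and $xF_3\subseteq F_1$ hold on $K$, then $K$ is smooth.
\end{lemma}

\begin{proof}
The surjection $x\colon\ker x_R\to R$ has kernel $\<z_1\>$. This point lies in the open orbit of $\PP(\ker x_R)$, over which the morphism from $X$ is smooth. Thus $X^\sharp$ is the blow-up of $X$ along a smooth, possibly empty, fiber. The flags satisfying the stated relations form a $\PP^1$-bundle over the union of the $X^\sharp$, where $X$ runs through the components of $\cB_{x_R}$ and $G=F_3$.
\end{proof}

We also use an elementary observation. A nonzero quadratic form which vanishes on a hyperplane is the product of an equation of that hyperplane and a second linear form. We call the kernel of the second form the \emph{residual hyperplane}. It depends regularly on the form and the first hyperplane.

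\begin{prop}\label{prop:smooth}
Every partition in Theorem~\ref{thm:main} is smooth.
\end{prop}

\begin{proof}
We use induction on $N$. Proposition~\ref{prop:tower} and Theorem~\ref{thm:explicit} cover $(a,b)$, $(a,b,1)$, and $(a,b,1,1)$. In the other cases, let $F_\bullet$ be a general flag of a component $K$, and list its possible moves using Lemma~\ref{lem:move}. If the first line lies in a closed orbit, Lemma~\ref{lem:orbit} applies, because the table is closed under moves. This settles $(2,2,2,2)$ in type D, and we omit such first moves in (2)--(7).

\smallskip\noindent
(1) \emph{Hooks, and $(a,2,1^l)$ in type C.} The case $x=0$ is clear. As long as only pairs of parts $1$ have been removed, $F_i\cap\im x=0$, and hence $F_{i+1}\subseteq\ker x$.

Let $a\geq3$, and let $i$ be the first step which shortens the part $a$. The earlier steps remove pairs of parts $1$, except that the last of them may remove the part $2$. Thus $F_i=F_{i-1}+\<e_1\>\subseteq\ker x$, and Lemma~\ref{lem:long} applies.

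Let $a=2$ in type C. If the first move on a part $2$ is (H), then $\im x\subseteq F_n$. The flags with this property all lie in $\cB_x$, and they form a flag bundle over a Lagrangian Grassmannian. If the move is (V), then $\ell\subseteq F_i\subseteq\ker x$ for some $i$ and one of the two isotropic lines $\ell$ of $M_2$. These flags lie in $\cB_x$, since $x\ell^\perp=\ell$. They form a flag bundle over the variety of isotropic subspaces of $\ell^\perp/\ell$ of dimension $i-1$ contained in a fixed hyperplane. This odd symplectic Grassmannian (compare \cite{Mih07}) is smooth by Bertini's theorem, as the symplectic group is transitive on hyperplanes.

\smallskip\noindent
(2) \emph{$(2,2,2)$ in type C.} Here $F_1$ has type $(2,2)$. Either $\PP(F_2)$ is tangent to the conic in $\PP(M_2)$, or $F_3=\ker x$. Lemma~\ref{lem:orbit} applies in both cases.

\smallskip\noindent
(3) \emph{$(a,2,2)$ in type C, with $a\geq4$.} If $F_1$ has type $(a,2)$, then $F_2\subset\ker x$. Either $e_1\in F_2$ or $F_3=\ker x$, and Lemma~\ref{lem:long} applies. If $F_1$ has type $(a,1,1)$, we may assume that $F_1\subset R$. Then $F_2=R$ or $F_3=F_2+\<e_1\>$, and we use Lemma~\ref{lem:orbit} or Lemma~\ref{lem:pencil}.

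\smallskip\noindent
(4) \emph{$(3,3,2)$ in type C.} Here $F_1$ has type $(3,3)$, and we may take $F_2=\<g_1,y_1\>$. Then $F_4=x^{-1}\<y_1\>$, or $F_3=\ker x$, or $F_3=\<g_1,y_1,y_2\>$. Lemma~\ref{lem:orbit} covers the first two possibilities.

For the third, consider any plane $F_2\subset\ker x$. The quadratic form $\beta(v,xv)$ on $F_2^\perp/F_2$ is nonzero, and it vanishes on the hyperplane $\im x/F_2$. Define $F_3^\perp/F_2$ to be the residual hyperplane. For $F_2=\<g_1,y_1\>$ this gives the space $F_3$ above. Choosing $F_1$ and $F_4$ freely, we get a $\PP^1\times\PP^1$-bundle over $\PP^2$ which contains $K$. It equals $K$, since $d(\ld)=4$.

\smallskip\noindent
(5) \emph{$(a,2,2)$ in type B.} Write $v_i=\sigma y_i+\rho z_i$. The line $F_1$ is general in $\ker x$ and has type $(a,1,1)$. If the second move is (H), then $F_2=\<e_1,v_1\>$ ranges over a projective orbit. Otherwise $F_3=F_2+\<e_1\>$ is an isotropic hyperplane of $x^{-1}F_1$. If $F_3=\ker x$, Lemma~\ref{lem:orbit} applies again.

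In the remaining case $F_3$ is the hyperplane residual to $\ker x$. Then $K$ is a $\PP^1$-bundle, given by the choice of $F_2$, over a surface $S_a$ of partial flags $(F_1,F_3,F_4,\dots)$. For $a=3$ the form on $x^{-1}F_1$ is nonzero for every line $F_1\subset\ker x$, so $S_3\cong\PP(\ker x)$. For $a\geq5$ the surface consists of the partial flags
\[
F_1=\<s_0v_1+s_1e_1\>,\qquad F_3=\<e_1,v_1,s_0v_2+s_1e_2\>,\qquad F_4=\<e_1,e_2,v_1,v_2\>,
\]
continued by adding $e_3,e_4,\dots$. It is the blow-up of $\PP(\ker x)$ at $\<e_1\>$. In both cases $K$ is smooth.

\smallskip\noindent
(6) \emph{$(3,3,3)$.} Here $F_1$ has type $(3,3,1)$ and $F_2\subset\ker x$. Either $\PP(F_2)$ is tangent to the conic in $\PP(M_3)$, or $F_2$ has type $(3,1,1)$. In the latter case $F_3=\ker x$, or $F_4=x^{-1}\ell$ for a point $\ell$ of the conic. Lemma~\ref{lem:orbit} applies each time.

\smallskip\noindent
(7) \emph{$(a,3,3)$, with $a\geq5$.} Suppose first that $F_1$ has type $(a,3,1)$, so that $F_2\subset\ker x$. If $e_1\in F_2$ or $F_3=\ker x$, use Lemma~\ref{lem:long}. Otherwise, after conjugating by the centralizer, $F_2=\<y_1,z_1\>$ and $F_3=F_2+\<y_2+se_1\>$. The next steps add $e_1$ and $e_2$, so $F_5=x^{-1}R$. Since $x|_{F_5}$ has type $(2,2,1)$, Lemma~\ref{lem:orbit} applies.

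Suppose next that $F_1$ has type $(a,2,2)$. We may take $F_1=\<y_1\>$ and apply the list in (5) to $x_{F_1}$. The possibilities are $F_2=R$; or $F_3=F_2+\<e_1\>$; or $F_4=x^{-1}F_1$, in which case $F_5=x^{-1}R$; or finally
\[
F_2=\<y_1,v+se_1\>,\qquad F_4=R+\<v,v^++se_2\>,\qquad F_5=R+\<v,v^+,e_2\>,
\]
where $v=\sigma y_2+\rho z_1$ and $v^+=\sigma y_3+\rho z_2$. Lemmas~\ref{lem:orbit} and~\ref{lem:pencil} cover the first three.

In the last case put $G=R+\<v\>$. Then $(G/R,F_5/R,F_6/R,\dots)$ is a point of the surface $S_{a-2}$ for $x_R$. Over the smooth surface $S=S_{a-2}^\sharp$ of Lemma~\ref{lem:pencil}, consider
\[
T=\{(F_2,F_4)\mid F_1\subset F_2\subset G\subset F_4\subset F_5,\ xF_4\subseteq F_2\}.
\]
Choosing $F_3$ freely gives a $\PP^1$-bundle over $T$. It maps to $\cB_x$, and its image is $Z$-stable and contains $K$. So it suffices to show that $T$ is smooth and that $G$ can be recovered regularly from $F_5,F_6,\dots$.

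Let $M\colon F_5/G\to G/F_1$ be induced by $x$. We claim that $M$ never vanishes and that $\det M$ has simple zeros. Granting this, we have $M=\operatorname{diag}(1,\delta)$ in suitable local frames. Then $T$ is the hypersurface $\xi_1\zeta_1+\delta\xi_2\zeta_2=0$ in a $\PP^1\times\PP^1$-bundle, and this is smooth.

To prove the claim, let $u=te_2+\sigma y_2+\rho z_1$ span $G/R$, and put $u^+=te_3+\sigma y_3+\rho z_2$. Where $(\sigma,\rho)\neq(0,0)$, we have $F_5=G+\<e_2,u^++u'\>$ for some $u'\in\<e_2,y_2,z_1\>$. Hence $G=R+xF_5$. The matrix of $M$ is triangular, with diagonal entries $1$ and the class of $e_1$ in $R/F_1$. This class has simple zeros, because on this open set $S\to\PP(R)$ is the resolved projection from the point $\<z_1\>$, which is a smooth map.

Near the remaining points take $t=1$, so that $F_1=\<xu\>$ and $G/F_1$ has the basis $y_1,u$. If $a=5$, then $\sigma,\rho$ are coordinates on $S$. Computing the residual hyperplane gives
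\[
F_5=R+\<e_2,\ y_2+2\rho u^+,\ z_1-2\sigma u^+\>,\qquad
M=\begin{pmatrix}1&0\\2\rho&-2\sigma\end{pmatrix},
\]
and $\sigma,\rho$ can be read off from $F_5$. If $a\geq7$, write $u=e_2+\tau v$ with $v=\sigma' y_2+\rho' z_1$. Then $[\sigma':\rho']$ and $\tau$ are coordinates on $S$, and
\[
F_5=G+\<v,u^+\>,\qquad F_6=R+\<e_2,e_3,v,\sigma'y_3+\rho'z_2\>,\qquad M=\operatorname{diag}(\sigma',1).
\]
Here $F_6$ determines $[\sigma':\rho']$, and $F_5$ then determines $\tau$. This proves the claim and completes the proof.
\end{proof}

\subsection{Case III}
Put $d=d(\ld)$.

\begin{lemma}\label{lem:sing}
Let $h\in Z$, and let $D\subseteq\cB_x$ be a closed subset all of whose components have dimension at least $d-1$. Suppose that $\dim(D\cap hD)\leq d-3$, and that $D$ contains a nonempty $h$-stable irreducible closed subset. Then $\ld$ is not smooth.
\end{lemma}

\begin{proof}
Take a component $D_0$ of $D$ containing this subset, and a component $K$ of $\cB_x$ containing $D_0$. Then $D_0$ and $hD_0$ both lie in $K$, and they meet. If $K$ were smooth, their intersection would have dimension at least $d-2$.
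\end{proof}

Most of our sets $D$ come from the following construction. Let $R$ be an isotropic $x$-stable subspace of dimension $r<n$. Let $C\subseteq\cB_x$ be a closed set of pure dimension $d-1$ on which $F_r=R$. The condition $xF_{r+1}\subseteq F_{r-1}$ is a single equation on $C$. Take the flags in $C$ which satisfy it, and let $F_r$ vary freely between its neighbors. This gives a closed subset $D\subseteq\cB_x$ whose components have dimension at least $d-1$. If $R\cap hR$ has dimension $r-1$, then every flag in $D\cap hD$ satisfies
\begin{equation}\label{eq:meet}
F_{r-1}=R\cap hR,\qquad F_{r+1}=R+hR.
\end{equation}

\begin{prop}\label{prop:sing}
None of the partitions in \eqref{eq:twelve} is smooth.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:sing}. In (1)--(4), $y_\bullet$ and $z_\bullet$ span the two blocks whose size is not good. A group $\mathrm{SL}_2\subseteq Z$ acts on them, and $h$ is its element $y_i\mapsto z_i$, $z_i\mapsto-y_i$. In each of these cases $D\cap hD$ is nonempty and $\mathrm{SL}_2$-stable, so its components are $h$-stable. We use the construction above in (1)--(5).

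\smallskip\noindent
(1) \emph{$(3^p,2,2,1^l)$ with $\epsilon=1$.} Take $R=\im x^2+\<y_1\>$, so that $xR=0$ and $x_R=0$. Let $C$ consist of all flags through $R$. It is the product of the flag variety of $R$ and the variety of isotropic flags in a space of dimension $p+l+2$. The set $D\cap hD$ consists of all flags satisfying \eqref{eq:meet}. The dimensions are as follows.
\[
\begin{array}{c|ccccc}
\ld&(2,2,1^3)&(2,2,1^4)&(3,2,2,1)&(3,2,2,1,1)&(3,3,2,2)\\\hline
d&5&7&4&6&6\\
\dim C&4&6&3&5&5\\
\dim(D\cap hD)&2&3&1&2&2
\end{array}
\]

\smallskip\noindent
(2) \emph{$(4,3,3)$ and $(5,4,4)$, with $d=5$ and $6$.} The plane $R=\<e_1,y_1\>$ has type $(2,2,2)$, respectively $(3,3,3)$. So $\PP(\ker x_R)=\PP\<e_2,y_2,z_1\>$ contains a distinguished conic. Let $C$ be given by $F_2=R$ and the condition that $\PP(F_4/R)$ is tangent to this conic.

The choices of $F_1$, $F_3$, and $F_4$ contribute three dimensions. The type of $F_4$ is $(1,1)$, respectively $(2,2,1)$, which contributes $1$, respectively $2$. Hence $\dim C=d-1$. The point $\<z_1\>$ lies on the conic, and the only tangent through it is $\<z_1,e_2\>$. So $D\cap hD$ is given by
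\[
F_1=\<e_1\>,\qquad F_3=\ker x,\qquad F_4=\ker x+\<e_2\>,
\]
and has dimension $d-3$.

\smallskip\noindent
(3) \emph{$(4,4,3)$, with $d=5$.} The line $R=\<y_1\>$ has type $(3,3,3)$. Let $C$ consist of the flags with $F_1=R$ such that
\[
\ell\subset F_3/R\subset\ker x_R,\qquad F_5/R=x_R^{-1}\ell
\]
for some point $\ell$ of the conic in $\PP(\ker x_R)$. The choices of $\ell$, $F_3$, $F_2$, and $F_4$ give $\dim C=4$. On $D$ we have $F_3\subset x^{-1}\<y_1\>\subset F_5$, and on $hD$ the same holds with $z_1$. So flags in $D\cap hD$ satisfy
\[
F_2=\<y_1,z_1\>,\qquad F_3=\ker x,\qquad F_5=\ker x+\<y_2,z_2\>.
\]
All such flags occur, with $\ell=\<z_1\>$. They form a set of dimension $2$.

\smallskip\noindent
(4) \emph{$(3,3,1^4)$, with $d=10$.} Take $R=\<y_1\>$, and define $C$ by $F_1=R$ and $z_1\in F_4\subset x^{-1}R$. Then $F_4/\<y_1,z_1\>$ is an isotropic plane in a five-dimensional space with a nonzero alternating form, which gives five dimensions. The spaces $F_2$, $F_3$, $F_5$ are free and give four more, so $\dim C=9$. The set $D\cap hD$ is given by $F_2=\<y_1,z_1\>$ and $F_4\subset\ker x$. It has dimension $6$.

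\smallskip\noindent
(5) \emph{$(4,4,2)$, with $d=4$.} Let $e_\bullet,f_\bullet$ span the blocks of size $4$, and $g_\bullet$ the block of size $2$. Let $h$ be $-1$ on the first two blocks and $1$ on the third. It lies in $\mathrm{SO}(M_4)\subseteq Z$. The plane $\<e_1,f_1\>$ has type $(2,2,2)$, and $f_2\pm g_1$ lie on the corresponding conic. So $R=\<e_1,f_1,f_2+g_1\>$ has type $(2,1,1)$.

Define $C$ by $F_1=\<f_1\>$ and $F_3=R$. Its dimension is $1+d(2,1,1)=3$. The set $D\cap hD$ is given by
\[
F_1=\<f_1\>,\qquad F_2=\<e_1,f_1\>,\qquad F_4=\<e_1,f_1,f_2,g_1\>.
\]
Since $F_4$ has type $(2)$, this is an $h$-stable projective line.

\smallskip
In the last two cases $x^2=0$ and $\epsilon=-1$. Put $P=\im x=M_2$. For $A\subseteq P$, let $A^\circ$ be the orthogonal complement for the symmetric form on $P$. Then $xA^\perp=A^\circ$.

\smallskip\noindent
(6) \emph{$(2,2,2,1,1)$, with $d=7$.} Let $\ell\subset P$ be an isotropic line. Let $D$ consist of all isotropic flags with $\ell^\circ\subset F_3\subset\ker x$. These lie in $\cB_x$ because $xF_3^\perp\subseteq\ell$, and $\dim D=2+3+1$. If $h\ell\neq\ell$, then $D\cap hD$ is given by $F_3=P$. It is irreducible, $Z$-stable, and of dimension $4$.

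\smallskip\noindent
(7) \emph{$(2,2,2,2)$, with $d=6$.} Let $\Pi\subset P$ be a totally isotropic plane. Let $D$ consist of all isotropic flags with $\ell\subset F_2\subset\ell^\circ\subset F_4$ for some line $\ell\subset\Pi$. They lie in $\cB_x$ because $xF_4\subseteq\ell$, with equality generically. Each of $\ell$, $F_2$, $F_4$, $F_1$, $F_3$ is chosen in a projective line, so $D$ is irreducible of dimension $5$.

Choose $h\in\mathrm{SO}(P)\subseteq Z$ with $\Pi\cap h\Pi=0$. A flag lies in $D\cap hD$ exactly when $F_4=P$ and $F_2$ is a totally isotropic plane of the other ruling. This set is irreducible, $Z$-stable, and of dimension $3$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:smooth} and~\ref{prop:sing} and Lemma~\ref{lem:move}, it remains to reduce each $\ld$ outside the table to a partition in \eqref{eq:twelve} by moves. We write $\rightsquigarrow$ for a sequence of moves. To \emph{lower} a part means to apply (H) if it is good, and (V) otherwise.

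If $(\ld_1,\ld_2)$ is admissible and $\ld_3\leq j\leq\ld_2$, then $\ld\rightsquigarrow(j,j,\ld_3,\dots)$. Indeed, apply (H) to the first part while it exceeds the second, and apply (V) when they are equal. We use this repeatedly.

\smallskip\noindent\emph{Three rows, $\epsilon=1$.}
Here $\ld_2\geq4$ and $\ld_3\geq3$. Lower the last part while it is at least $5$. We reach $(a,4,4)\rightsquigarrow(5,4,4)$, or $(a,b,3)\rightsquigarrow(4,4,3)$ with $b\geq4$.

\smallskip\noindent\emph{At least four rows, $\epsilon=1$.}
Lower the smallest part exceeding $1$ as long as at least four parts exceed $1$, but stop at any partition of the form $(a,b,2,2)$. This changes neither the first two parts nor the number of rows. There are three outcomes.
\begin{itemize}
\item We reach $(a,b,2,2)$. Then $b\geq3$, and we continue to $(3,3,2,2)$.
\item We reach $(a,b,1^l)$ with $b\geq2$. Then $l\geq3$, since with four rows the third part stays at least $2$. We continue to $(2,2,1^l)$, and then to $(2,2,1^3)$ or $(2,2,1^4)$.
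\item We reach $(a,b,j,1^l)$ with $j\geq2$ and $l\geq1$. Lower $j$ until it is $2$ or $3$. Then use $(a,2,2)\rightsquigarrow(3,2,2)$ or $(a,b,3)\rightsquigarrow(3,3,3)\rightsquigarrow(3,2,2)$ in the first three rows. Removing pairs of parts $1$ gives $(3,2,2,1)$ or $(3,2,2,1,1)$.
\end{itemize}

\smallskip\noindent\emph{The case $\epsilon=-1$.}
Let $s$ be the number of parts exceeding $1$, and $l$ the number of parts equal to $1$. Then $s\geq2$. If $s=2$, then $\ld_2\geq3$ and $l\geq4$, so $\ld\rightsquigarrow(3,3,1^4)$.

Repeatedly lowering the smallest part exceeding $2$ gives $\ld\rightsquigarrow(2^s,1^l)$. For $s\geq4$ we continue to $(2,2,2,2)$. For $s=3$ and $l>0$ we continue to $(2,2,2,1,1)$.

Finally, let $s=3$ and $l=0$. If $\ld_3=2$, then $\ld_2\geq4$ and $\ld\rightsquigarrow(4,4,2)$. Otherwise, lower the last part until it is $3$ or $4$. Then $(a,3,3)\rightsquigarrow(4,3,3)$, and $(a,b,4)\rightsquigarrow(4,4,4)\rightsquigarrow(4,3,3)$.
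\end{proof}

\begin{thebibliography}{Kim17}

\bibitem[CM93]{CM93}
D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem[ES16]{ES16}
M.~Ehrig and C.~Stroppel, \emph{2-row Springer fibres and Khovanov diagram algebras for type D}, Canad. J. Math. \textbf{68} (2016), 1285--1333.

\bibitem[FM10]{FM10}
L.~Fresse and A.~Melnikov, \emph{On the singularity of the irreducible components of a Springer fiber in $\mathfrak{sl}_n$}, Selecta Math. (N.S.) \textbf{16} (2010), 393--418.

\bibitem[FM18]{FM18}
L.~Fresse and A.~Melnikov, \emph{On the existence of smooth orbital varieties in simple Lie algebras}, arXiv:1810.12408.

\bibitem[Fun03]{Fun03}
F.~Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. \textbf{178} (2003), 244--276.

\bibitem[ILW20]{ILW}
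M.~S.~Im, C.-J.~Lai, and A.~Wilbert, \emph{Irreducible components of two-row Springer fibers for all classical types}, arXiv:2011.13138.

\bibitem[Kim17]{Kim17}
D.~Kim, \emph{Springer fibers for the minimal and the minimal special nilpotent orbits}, arXiv:1705.03963.

\bibitem[Mih07]{Mih07}
I.~A.~Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups \textbf{12} (2007), 573--599.

\bibitem[PS12]{PS12}
N.~Perrin and E.~Smirnov, \emph{Springer fiber components in the two columns case for types A and D are normal}, Bull. Soc. Math. France \textbf{140} (2012), 309--333.

\bibitem[Spa82]{Spa82}
N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math., vol.~946, Springer, 1982.

\bibitem[SW12]{SW12}
C.~Stroppel and B.~Webster, \emph{2-block Springer fibers: convolution algebras and coherent sheaves}, Comment. Math. Helv. \textbf{87} (2012), 477--520.

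\bibitem[vL89]{vL89}
M.~van Leeuwen, \emph{A Robinson--Schensted algorithm in the geometry of flags for classical groups}, Ph.D. thesis, Utrecht, 1989.

\bibitem[Wil18]{Wil18}
A.~Wilbert, \emph{Topology of two-row Springer fibers for the even orthogonal and symplectic group}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2707--2737.

\end{thebibliography}

\end{document}
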